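\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{\mathtt{Fix}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cts}{\mathrm{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\botimes}{\mathbin{\overline{\otimes}}}
\newcommand{\slice}[3]{\langle #1\,|\,#2\,|\,#3\rangle}

\begin{document}

\title{Nuclearity of crossed products by Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

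\begin{abstract}
Suppose that $\alpha$ is an action of a Lie group $G$ on a $C^*$-algebra $A$. For discrete $G$, Anantharaman-Delaroche proved that nuclearity of $A\rtimes_{\alpha,r}G$ forces $\alpha$ to be amenable, so that the full and reduced crossed products coincide. Both conclusions fail for connected groups. We show that $A\rtimes_\alpha G$ is nevertheless nuclear whenever $A\rtimes_{\alpha,r}G$ is, and type~I whenever $A\rtimes_{\alpha,r}G$ is. We also find the condition which replaces amenability: for separable $A$, the crossed products are nuclear if and only if $A$ is nuclear and every covariant factor representation can be reduced, by imprimitivity and by dividing out normal subgroups which act amenably, to an inner action of a semisimple group. We deduce that nuclearity and the type~I property pass from a coaction of $G$ to its maximalisation, and from Rieffel's generalised fixed-point algebra to its universal counterpart.
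\end{abstract}

\subjclass[2020]{46L55, 22D25, 46L40}

\maketitle

\section{Introduction}

An action $\alpha$ of a locally compact group $G$ on a $C^*$-algebra $A$ has two standard crossed products. The full one $A\rtimes_\alpha G$ carries the covariant representation theory of the system. The reduced one $A\rtimes_{\alpha,r}G$ is the one which concrete constructions tend to produce. Rieffel's theory of proper actions \cite{proper,integrable}, for example, makes a generalised fixed-point algebra Morita equivalent to $A\rtimes_{\alpha,r}G$, and the natural versions of this equivalence and of Mansfield imprimitivity in \cite{aHKRW} are accordingly theorems about reduced crossed products and normal coactions. There are universal versions of these objects \cite{BE1,EKQ}, but they are much harder to compute. So one would like to know what the reduced algebra can tell us about the full one. Here we consider the two properties which govern the complexity of a representation theory, nuclearity and being type~I. Both pass to quotients, and the question is whether they pass back from $A\rtimes_{\alpha,r}G$ to $A\rtimes_\alpha G$.

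For discrete groups the answer comes from a characterisation of nuclearity. Anantharaman-Delaroche, building on work of Zimmer \cite{zim77}, proved that $A\rtimes_{\alpha,r}G$ is nuclear if and only if $A$ is nuclear and $\alpha$ is amenable, and that the two crossed products then coincide \cite[Th\'eor\`eme~4.5, Proposition~4.8]{AD87}. There is now a good theory of amenable actions of locally compact groups \cite{BEW,OS}, and such actions on nuclear algebras have nuclear crossed products. But the converse is false. Connes proved that $C^*(G)$ is nuclear for every connected $G$ \cite[Corollary~6.9]{connes76}, so the trivial action of $SL_2(\mathbb{R})$ on $\mathbb{C}$ is not amenable and has two different crossed products, both nuclear. The relation between nuclearity and amenability for locally compact groups is one of the questions with which McKee and Pourshahami open \cite{MP}. Extending work of Lau and Paterson \cite{LP}, they recover the discrete theorem for actions which are inner amenable \cite[Theorem~6.4]{MP}. That hypothesis excludes Connes' examples, and we know of no earlier criterion which accounts for both his theorem and Anantharaman-Delaroche's.

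We give such a criterion for all Lie groups, with any number of components, and for all almost connected groups. It says that amenable actions and inner actions of semisimple groups are the only sources of nuclearity, provided we allow them to be combined in the way Mackey's normal-subgroup analysis suggests. We call the systems which arise this way \emph{resolvable}. We define them in \S\ref{sec-res}, where we also state our two main theorems. Theorem~\ref{thm-nuc} says that nuclearity of the full crossed product, nuclearity of the reduced crossed product and our criterion are equivalent. Theorem~\ref{thm-typeI} says that the full crossed product is type~I if and only if the reduced one is. Neither theorem assumes that $A$ is type~I or that the action on $\operatorname{Prim}A$ is smooth.

The proofs go by induction on the dimension of the group, in the manner of Duflo's treatment of algebraic groups \cite{duflo}. We use Zimmer's device of sending a point of an ergodic $G$-space to the Lie algebra of its stabiliser \cite{zim84}. The induction replaces $A$ by a sequence of von Neumann algebras, and we need a form of the hypothesis on $A\rtimes_{\alpha,r}G$ which survives this. We formulate one in \S\ref{sec-tame}. It uses Green's twisted systems \cite{green} and a relative of the commutant amenability of \cite{BEW}.

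The main theorems are proved in \S\ref{sec-proofs}. The difficulty is at the bottom of the induction, where a non-compact simple Lie group acts on a factor and there is no orbit structure left to exploit. We prove that if the von Neumann crossed product is injective, then the action is inner (Theorem~\ref{thm-inner}). For a discrete group one would read off implementing elements from the Fourier coefficients of the relative commutant. For a continuous group these coefficients are only distributions, and an outer action can have a non-trivial relative commutant (see \cite{vaes,HM} for this circle of ideas). We instead magnify the relative commutant at the identity of the group, and deduce a uniform H\"older estimate for the action on a corner of the factor.

In \S\ref{sec-dual} we apply our theorems to coactions, Fell bundles, generalised fixed-point algebras and crossed products by homogeneous spaces. In \S\ref{sec-simple} we work out what they say for simple groups. Our methods are Lie-theoretic, and do not cover totally disconnected groups such as $SL_2(\mathbb{Q}_p)$. We do not know whether Theorem~\ref{thm-nuc} holds for every locally compact group.

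\section{Resolvable systems}\label{sec-res}

All our groups are second countable and locally compact, and our von Neumann algebras act on separable Hilbert spaces. We call $G$ \emph{amenable-by-Lie} if it has a closed amenable normal subgroup whose quotient is a Lie group. Lie groups, including discrete ones, are amenable-by-Lie, and so are almost connected groups. We write $G_0$ for the identity component of $G$, and abbreviate ``unital completely positive'' to ``ucp''.

Throughout, $\PP$ denotes either the class of injective von Neumann algebras or its subclass of type~I algebras. Both classes are closed under taking commutants, and under taking ranges of normal conditional expectations \cite{tomiyama}. For injectivity the expectation need not be normal. A separable $C^*$-algebra is nuclear (type~I) if and only if all its factor representations generate injective (type~I) algebras. We refer to \cite{black} for these standard facts.

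A \emph{system} $(N,G)$ is a von Neumann algebra $N$ with a $\sigma$-weakly continuous action of $G$, usually denoted $\alpha$. We write $N^G$ for the fixed-point algebra, $N\rtimes G$ for the von Neumann crossed product, and $N_\cts$ for the $\sigma$-weakly dense $C^*$-algebra of elements with norm-continuous orbits. A covariant representation $(\pi,u)$ of a $C^*$-dynamical system $(A,G,\alpha)$ has a \emph{commutant system} $(\pi(A)',G)$, with action $\Ad u$. Its fixed-point algebra is the commutant of $\pi\rtimes u$.

Following \cite{AD79}, we say that $G$ acts \emph{amenably} on $N$ if there is an equivariant conditional expectation $E:N\botimes L^\infty(G)\to N$, where $G$ acts on $L^\infty(G)$ by left translation. Amenable groups always act amenably, and $G$ acts amenably on $N$ if and only if it acts amenably on the centre $Z(N)$ \cite[Corollaire~3.7]{AD82}. For $x\in N$, the function
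\[
\tilde x:t\mapsto\alpha_t(x)
\]
is a fixed element of $N\botimes L^\infty(G)$. So for an amenable action, $x\mapsto E(\tilde x)$ is a conditional expectation of $N$ onto $N^G$.

If $H$ is a closed subgroup of $G$ and $(N_1,H)$ is a system, then $\Ind_H^GN_1$ is the algebra of bounded measurable functions $F:G\to N_1$ with $F(gh)=\alpha_h^{-1}(F(g))$, on which $G$ acts by left translation. We allow two moves on a system $(N,G)$:
\begin{itemize}
\item[(I)] if $N$ is equivariantly isomorphic to $\Ind_H^GN_1$, replace $(N,G)$ by $(N_1,H)$;
\item[(F)] if a closed normal subgroup $R$ acts amenably on $N$, replace $(N,G)$ by $(N^R,G/R)$.
\end{itemize}
Neither move changes the fixed-point algebra. We say that $(N,G)$ is \emph{inner} if $N$ is a factor, $G$ is a Lie group with finitely many components, $G_0$ is semisimple (possibly trivial), and $\alpha_g$ is an inner automorphism for every $g\in G_0$. A system is \emph{resolvable} if finitely many moves take it to an inner system.

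\begin{prop}\label{prop-res}
\textup{(a)} If $(N,G)$ is inner and $N\in\PP$, then $N^G\in\PP$.

\textup{(b)} If $(N,G)$ is inner, then $N\rtimes G_0\cong N\botimes B$ for a type~I algebra $B$.

\textup{(c)} If $(N,G)$ is resolvable and $N$ is injective, then $N^G$ is injective.
\end{prop}

\begin{proof}
Suppose $(N,G)$ is inner. The map $U(N)/\mathbb{T}\to\Aut N$ is a continuous injection of Polish groups, so there is a Borel map $v:G_0\to U(N)$ with $\alpha_g=\Ad v_g$. It is a multiplier representation. Every multiplier representation of $G_0$ becomes a unitary representation of the universal cover after multiplication by scalars \cite{bargmann}, and hence generates a type~I algebra \cite{HC}. Thus $N^{G_0}=V'\cap N$ with $V:=v(G_0)''$ of type~I. If $N$ is a type~I factor, then $V'\cap N$ is type~I. In general, since $V$ is hyperfinite, averaging over its unitaries gives a conditional expectation of $N$ onto $V'\cap N$, so this algebra is injective if $N$ is. Averaging over $G/G_0$ gives a normal expectation of $N^{G_0}$ onto $N^G$, and (a) follows.

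Conjugation by the unitary $t\mapsto v_t$ in $N\botimes L^\infty(G_0)$ identifies $N\rtimes G_0$ with $N\botimes B$, where $B$ is generated by a multiplier representation of $G_0$ on $L^2(G_0)$. This gives (b). For (c), it is enough to see that the moves preserve injectivity. For (I) this holds because $\Ind_H^GN_1\cong L^\infty(G/H)\botimes N_1$, and for (F) because there is an expectation of $N$ onto $N^R$.
\end{proof}

Our main theorems are the following. We prove them together in \S\ref{pf-main}.

\begin{thm}\label{thm-nuc}
Suppose that $\alpha$ is an action of an amenable-by-Lie group $G$ on a $C^*$-algebra $A$. Then the following are equivalent:
\begin{enumerate}
\item $A\rtimes_\alpha G$ is nuclear;
\item $A\rtimes_{\alpha,r}G$ is nuclear.
\end{enumerate}
If $A$ is separable, they are also equivalent to:
\begin{enumerate}
\item[(3)] $A$ is nuclear, and every factor representation $\pi\rtimes u$ of $A\rtimes_\alpha G$ has a resolvable commutant system.
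\end{enumerate}
\end{thm}

\begin{thm}\label{thm-typeI}
Suppose that $\alpha$ is an action of an amenable-by-Lie group $G$ on a $C^*$-algebra $A$. Then $A\rtimes_\alpha G$ is type~I if and only if $A\rtimes_{\alpha,r}G$ is type~I.
\end{thm}

\begin{remark}\label{rem-why}
If $(N,G)$ is a commutant system and $A\rtimes_{\alpha,r}G$ is nuclear, then $N\rtimes G$ is injective, because it is the commutant of a regular representation. For discrete $G$ this already implies that $N^G$ is injective. For connected $G$ it does not. Take $G=SL_3(\mathbb{R})$, $\Gamma=SL_2(\mathbb{Z})$ and $H=\mathbb{R}^2\rtimes\Gamma\subset G$. Let $H$ act on $B(\ell^2(\Gamma))$ through the regular representation of $\Gamma$, and put $N=\Ind_H^GB(\ell^2(\Gamma))$. Then $N\rtimes G$ is stably isomorphic to the group von Neumann algebra $L^\infty(\mathbb{R}^2)\rtimes\Gamma$ of $H$, which is injective because $\Gamma$ acts amenably on $L^\infty(\mathbb{R}^2)$. But $N^G$ is the group von Neumann algebra of $\Gamma$, which is not injective. So we shall have to use representations of $A\rtimes_{\alpha,r}G$ other than the regular ones.
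\end{remark}

\section{Tame systems}\label{sec-tame}

We now set up the inductive hypothesis. Let $K$ be a closed normal subgroup of $G$. A \emph{pair over $(G,K)$} consists of a von Neumann algebra $M$ and a unitary representation $u$ of $G$ on the same space, such that $u(G)$ normalises $M$ and $u(K)\subset M$. Its commutant system is $(M',G/K)$, with action $\Ad u$. A second pair $(M_1,u_1)$ over $(G,K)$ is an \emph{image} of $(M,u)$ if there is a normal surjective homomorphism $\sigma:M\to M_1$ which intertwines $\Ad u$ and $\Ad u_1$ and satisfies $\sigma\circ u|_K=u_1|_K$.

Write $C_u(Q):=L^\infty(Q)_\cts$ for the algebra of bounded functions on a group $Q$ whose left translates vary norm-continuously. A pair $(M,u)$ is \emph{tempered} if there is an equivariant ucp map of $C_u(G/K)$ into $M'$. It is \emph{tame} (for $\PP$) if
\[
(M_1\cup u_1(G))'\in\PP\ \text{ for every tempered image $(M_1,u_1)$ of $(M,u)$.}
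\]
A system is \emph{tame} if it is isomorphic to the commutant system of a tame pair.

If $P$ is a closed amenable subgroup of $Q$ and $f\in C_u(Q)$, then applying a left-invariant mean on $P$ to the functions $t\mapsto f(qt)$ gives a function on $Q/P$. This process of \emph{averaging over $P$} is equivariant and ucp. It takes values in $C_u(Q/P)$ when $P$ is normal, and in $C(Q/P)$ when $P$ is cocompact.

\begin{prop}\label{prop-tame}
Suppose that $(N,Q)$ is a tame system.
\begin{enumerate}
\item[(a)] $N\rtimes Q$ belongs to $\PP$.
\item[(b)] If $H$ is a closed subgroup of $Q$ and there is an equivariant unital normal embedding of $L^\infty(Q/H)$ in $Z(N)$, then $N\cong\Ind_H^QN_1$ for a tame system $(N_1,H)$.
\item[(c)] If $R$ is a closed amenable normal subgroup of $Q$, then $(N^R,Q/R)$ is tame.
\item[(d)] Suppose that $Q$ is a Lie group with finitely many components, that $Q_0=L\times R$ is semisimple with trivial centre, and that $R$ is normal in $Q$. If $L$ acts trivially on $Z(N)$ and $R$ acts amenably on $Z(N)$, then $(N^R,Q/R)$ is tame.
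\end{enumerate}
\end{prop}

\begin{proof}
Let $(M,u)$ be a tame pair over $(G,K)$ with $N=M'$ and $Q=G/K$.

For (a), let $\lambda$ be the left regular representation of $Q$. Then $(M\otimes1,u\otimes\lambda)$ is an image of $(M,u)$, and it is tempered because $(M\otimes1)'=N\botimes B(L^2(Q))$ contains $1\otimes C_u(Q)$. The fixed-point algebra of $\alpha\otimes\Ad\lambda$ is $N\rtimes Q$ \cite[\S X.1]{tak2}.

For (b), let $G_1$ be the preimage of $H$ in $G$. Since $Z(N)=Z(M)$, Mackey's imprimitivity theorem lets us assume that $u=\Ind_{G_1}^Gu_1$. By \cite[\S10]{tak73}, there is then a von Neumann algebra $M_1$ normalised by $u_1(G_1)$ such that $M=\Ind M_1$ and $M'=\Ind M_1'$. For $k\in K$, the operator $u_k$ is the continuous function $g\mapsto u_1(g^{-1}kg)$, and hence $u_1(K)\subset M_1$. So $(M_1,u_1)$ is a pair over $(G_1,K)$. Let $(M_2,v)$ be an image of $(M_1,u_1)$ with an equivariant ucp map $\theta:C_u(H)\to M_2'$. Then $(\Ind M_2,\Ind v)$ is an image of $(M,u)$. It is tempered, because
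\[
\Theta(f)(g):=\theta\big(h\mapsto f(gh)\big)
\]
defines an equivariant ucp map $\Theta:C_u(Q)\to\Ind M_2'$. Thus $(M_2')^H\cong(\Ind M_2')^Q$ belongs to $\PP$, and $(M_1,u_1)$ is tame.

For (c) and (d), let $K_1$ be the preimage of $R$ in $G$ and put $M_1:=(M\cup u(K_1))''$. The pair $(M_1,u)$ over $(G,K_1)$ has commutant system $(N^R,Q/R)$. Let $(M_2,v)$ be an image of $(M_1,u)$ under $\sigma$, with an equivariant ucp map $\theta:C_u(Q/R)\to M_2'$. Then $(\sigma(M),v)$ is an image of $(M,u)$, and $(\sigma(M)\cup v(G))'=(M_2\cup v(G))'$. So it suffices to show that $(\sigma(M),v)$ is tempered. Note that $M_2'\subset\sigma(M)'$. In case (c) we just average over $R$ and apply $\theta$.

In case (d), Iwasawa decompositions give closed cocompact amenable subgroups $P_L\subset L$ and $P_R\subset R$. Since $L$ is the identity component of $Q/R$, a choice of coset representatives gives an $L$-equivariant unital embedding of $C(L/P_L)$ in $C_u(Q/R)$. Composing with $\theta$ gives an $L$-equivariant ucp map $C(L/P_L)\to\sigma(M)'$ whose range is fixed by $R$. Amenability gives an $R$-equivariant ucp map $C(R/P_R)\to Z(M)$. Composing with $\sigma$ gives one into $Z(\sigma(M))$ whose range is fixed by $L$. The two ranges commute, so we obtain a $Q_0$-equivariant ucp map from $C(L/P_L)\otimes C(R/P_R)$ to $\sigma(M)'$. We precede it by restriction from $Q$ to $Q_0$ and averaging over $P_L\times P_R$, and get a $Q_0$-equivariant ucp map on $C_u(Q)$. The mean of its conjugates under $Q/Q_0$ is $Q$-equivariant.
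\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

We want to show that tame systems are resolvable. By Proposition~\ref{prop-tame}, every system we meet has an injective crossed product. We use this in two extreme situations. When the action on the centre has discrete stabilisers, it gives amenability (\S\ref{ss-rel}). When a simple group acts trivially on the centre, it gives innerness (\S\ref{ss-inner}). In \S\ref{ss-ind} we reduce the general case to these two.

\subsection{The relative commutant}\label{ss-rel}
Let $(N,G)$ be a system, and represent $N$ on a space $\mathcal{H}$ where $\alpha$ is implemented by a unitary representation $U$. Let $\lambda$ and $\rho$ be the left and right regular representations of $G$. We realise $N\rtimes G$ as the algebra on $\mathcal{H}\otimes L^2(G)$ generated by the operators $\tilde x$ and $1\otimes\rho_g$. It is the fixed-point algebra of the action $\beta:=\alpha\otimes\Ad\lambda$ on $N\botimes B(L^2(G))$. We study the $\beta$-invariant algebra
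\[
\Cc:=(N\rtimes G)'\cap\big(N\botimes B(L^2(G))\big).
\]
For $a\in N\botimes B(L^2(G))$ and $\xi,\eta\in L^2(G)$, the \emph{slice} $\slice{\eta}{a}{\xi}\in N$ is defined by
\[
(\slice{\eta}{a}{\xi}\zeta\mid\zeta')=(a(\zeta\otimes\xi)\mid\zeta'\otimes\eta)\quad\text{for $\zeta,\zeta'\in\mathcal{H}$.}
\]
Let $\gamma_g:=\lambda_g\rho_g$ be the conjugation representation. Since $\Cc$ commutes with $1\otimes\rho(G)$,
\begin{equation}\label{eq-equiv}
\alpha_g\big(\slice{\eta}{a}{\xi}\big)=\slice{\gamma_g\eta}{\beta_g(a)}{\gamma_g\xi}\quad\text{for $a\in\Cc$.}
\end{equation}
Next let $x\in N_\cts$ and let $f$ be a bounded Borel function on $G$. For $a\in\Cc$ we have $\slice{\eta}{\tilde xa}{\xi}=\slice{\eta}{a\tilde x}{\xi}$, and replacing $\tilde x$ by $x\otimes f$ on both sides gives
\begin{equation}\label{eq-comm}
\big\|x\slice{\bar f\eta}{a}{\xi}-\slice{\eta}{a}{f\xi}x\big\|
\le2\|a\|\,\|\xi\|\,\|\eta\|\sup_{t}\|\alpha_t(x)-f(t)x\|,
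\end{equation}
where $t$ runs over $\supp\xi\cup\supp\eta$.

The next two lemmas adapt arguments of Zimmer and Anantharaman-Delaroche for discrete groups.

\begin{lemma}\label{lem-inj}
Suppose that $N\rtimes G$ is injective. Then $N$ is injective, and there is an equivariant $Z(N)$-linear ucp map $\Phi:Z(N)\botimes L^\infty(G)\to\Cc$. If $G$ has an open subgroup of the form $L\times R$, then $N\rtimes R$ is injective.
\end{lemma}

\begin{proof}
Let $E$ and $E'$ be conditional expectations of $B(\mathcal{H}\otimes L^2(G))$ onto $N\rtimes G$ and its commutant. Let $W$ be the unitary $t\mapsto U_t$, so that $W(x\otimes1)W^*=\tilde x$. Choose unit vectors $\xi_j\in L^2(G)$ whose supports shrink to $\{e\}$, and a free ultrafilter $\omega$. Then the $\sigma$-weak limit
\[
T\mapsto\lim_\omega\slice{\xi_j}{E(W(T\otimes1)W^*)}{\xi_j}
\]
is a conditional expectation of $B(\mathcal{H})$ onto $N$. The range of $E'$ contains $N'\otimes1$ and the unitaries $U_g\otimes\lambda_g$, so the restriction $\Phi$ of $E'$ has the required properties. Finally, $(N\rtimes R)\rtimes L=N\rtimes(L\times R)$ is the range of an expectation on $N\rtimes G$, and we can apply the first assertion to it.
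\end{proof}

We can always write $Z(N)=L^\infty(X,\mu)$, where $X$ is a compact metrisable $G$-space and $\mu$ is quasi-invariant: take the spectrum of a separable, unital, invariant and $\sigma$-weakly dense subalgebra of $Z(N)_\cts$.

\begin{lemma}\label{lem-amen}
Suppose that $G$ is a Lie group and $N\rtimes G$ is injective.
\begin{enumerate}
\item[(a)] If almost every point of $X$ has discrete stabiliser, then $G$ acts amenably on $N$.
\item[(b)] Every discrete normal subgroup $\Gamma$ of $G$ acts amenably on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=Z(N)$. With $\xi_j$ as above, put $\psi(a):=\lim_\omega\slice{\xi_j}{a}{\xi_j}$ for $a\in\Cc$. By \eqref{eq-comm} with $f=1$, $\psi(a)$ commutes with $N_\cts$. So $\psi\circ\Phi$ is a conditional expectation of $Z\botimes L^\infty(G)$ onto $Z$, and the only issue is equivariance.

In (b), $\Gamma$ centralises the open subgroup $G_0$. Thus $\gamma_g\xi_j=\xi_j$ for $g\in\Gamma$ and large $j$, and $\psi$ is $\Gamma$-equivariant by \eqref{eq-equiv}. A Borel fundamental domain gives a $\Gamma$-equivariant embedding of $\ell^\infty(\Gamma)$ in $L^\infty(G)$, and (b) follows.

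For (a), it suffices by \eqref{eq-equiv} to show that $\psi$ does not depend on the choice of the $\xi_j$. Let $(V_n)$ be a decreasing base of open neighbourhoods of $e$. The Borel sets
\[
X_n:=\{x\in X:G_x\cap V_nV_n^{-1}=\{e\}\}
\]
increase to a conull set. Let $p_n\in Z$ be the characteristic function of $X_n$, and put $q_n:=p_n\otimes1_{V_n}$. The map $(x,t)\mapsto(x,t^{-1}x)$ is injective on $X_n\times V_n$, so $q_n(Z\otimes1)$ and $\{q_n\tilde z:z\in Z\}$ generate $L^\infty(X_n\times V_n)$. For $a\in\Cc$, it follows that $q_naq_n$ commutes with $1\otimes L^\infty(G)$, and is therefore given by a function $a_n:V_n\to Np_n$. Since $a$ commutes with $1\otimes\rho_g$, for each $g$ we have $a_n(tg)=a_n(t)$ for almost all $t\in V_n\cap V_ng^{-1}$. By Fubini's theorem $a_n$ is essentially constant. Its value is $p_n\psi(a)$, whatever $\xi_j$ we use, and $p_n\to1$.
\end{proof}

\subsection{Simple groups acting on factors}\label{ss-inner}

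\begin{thm}\label{thm-inner}
Suppose that $S$ is a connected non-compact simple Lie group with trivial centre, and that $\alpha$ is an action of $S$ on a factor $N$. If $N\rtimes S$ is injective, then every $\alpha_g$ is inner.
\end{thm}

We keep these hypotheses for the rest of the subsection. The group $S$ is unimodular, simple as an abstract group, and not amenable. The map $\Phi$ of Lemma~\ref{lem-inj} takes $C_u(S)$ into $\Cc_\cts$, and hence
\begin{equation}\label{eq-nostate}
\text{$\Cc_\cts$ has no $\beta$-invariant state.}
\end{equation}
This is the only way we use injectivity.

We first magnify $\Cc$ at the identity. Let $\s$ be the Lie algebra of $S$, with a Euclidean norm, and let $d=\dim\s$. For $\xi\in C_c(\s)$ and small $\eps>0$, define $\xi_\eps\in L^2(S)$, supported in $\exp(\eps\supp\xi)$, by
\[
\xi_\eps(\exp\eps Y)=\eps^{-d/2}\xi(Y).
\]
We normalise Haar measure so that $(\xi_\eps\mid\eta_\eps)\to(\xi\mid\eta)$ as $\eps\to0$. Let $N_\infty$ be the $C^*$-algebra of bounded families $(x_\eps)_{0<\eps\le1}$ in $N$, modulo those with $\|x_\eps\|\to0$ as $\eps\to0$. It contains $N$ as the constant families, and $S$ acts on it. For $a\in\Cc_\cts$ and $\xi,\eta\in C_c(\s)$, let $y(a;\eta,\xi)\in N_\infty$ be the class of the family $\slice{\eta_\eps}{a}{\xi_\eps}$. Let $\ZZ$ be the unital $C^*$-algebra generated by these elements. With $g\xi:=\xi\circ\Ad g^{-1}$, equation \eqref{eq-equiv} gives
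\begin{equation}\label{eq-y}
\alpha_g\big(y(a;\eta,\xi)\big)=y(\beta_g(a);g\eta,g\xi).
\end{equation}

Call a bounded family \emph{equicontinuous} if $\sup_\eps\|\alpha_g(x_\eps)-x_\eps\|\to0$ as $g\to e$. Such families form a $C^*$-algebra. By \eqref{eq-equiv}, each $y(a;\eta,\xi)$ has an equicontinuous representative, and hence so does every element of $\ZZ$. By \eqref{eq-comm} with $f=1$, each $y(a;\eta,\xi)$ commutes with the class of every equicontinuous family. So $\ZZ$ is commutative, it commutes with $N_\cts$, and $S$ acts continuously on it. Our first lemma says that this action is trivial on a piece of $\ZZ$ which is visible in $N$.

\begin{lemma}\label{lem-ideal}
The closed invariant ideal
\[
I:=\{m\in N_\cts:(\alpha_g(z)-z)m=0\text{ for all $z\in\ZZ$ and $g\in S$}\}
\]
of $N_\cts$ is not zero.
\end{lemma}

\begin{proof}
Consider slices $\slice{\eta}{a}{\xi}$ with $a\in\Cc_\cts$ and $\xi,\eta\in L^2(S)$ compactly supported. They belong to $N_\cts$ by \eqref{eq-equiv}. We say that such a slice is \emph{carried by} $O\subset S$ if $(\supp\eta)(\supp\xi)^{-1}\subset O$. Let $\Sigma$ be the set of $g\in S$ such that every neighbourhood of $g$ carries a nonzero slice. By \eqref{eq-equiv}, $\Sigma$ is invariant under conjugation.

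Suppose that $\Sigma\subset\{e\}$. Cutting the supports into small pieces shows that $\slice{\eta}{a}{\xi}=0$ whenever $\xi$ and $\eta$ have disjoint compact supports. Then every $a\in\Cc_\cts$ commutes with $1\otimes L^\infty(S)$ as well as $1\otimes\rho(S)$, so has the form $x\otimes1$. Since $a$ commutes with $N\rtimes S$, $x$ is central. Thus $\Cc_\cts=\mathbb{C}1$, contrary to \eqref{eq-nostate}. So $\Sigma$ contains a non-trivial conjugacy class, and therefore generates $S$.

We now use a theorem which goes back to Kuranishi \cite{kuranishi}: a connected semisimple Lie group has a neighbourhood of the identity in which any finite set whose logarithms generate the Lie algebra generates a dense subgroup \cite[Theorem~2.1]{BG}. Choose $d$ elements in the interior of this neighbourhood whose logarithms are a basis for $\s$, and write them as words in $g_1,\dots,g_k\in\Sigma$. Being a basis is an open condition. So the $g_i$ have neighbourhoods $O_i$ such that no proper closed subgroup of $S$ meets every $O_i$. Choose a nonzero slice $v_i$ carried by $O_i$. Since $N_\cts$ is $\sigma$-weakly dense in a factor, there are $x_i\in N_\cts$ with
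\[
m:=v_1x_1v_2\cdots x_{k-1}v_k\neq0.
\]
We shall show that $m\in I$.

The algebra $\ZZ$ is central in $D:=C^*(N_\cts,\ZZ)$. For a character $\chi$ of $\ZZ$, write $b\mapsto b(\chi)$ for the quotient map of $D$ by the ideal which $\ker\chi$ generates. These maps separate the points of $D$. Let $S_\chi$ be the stabiliser of $\chi$, which is closed. We claim that $v(\chi)=0$ for every slice $v=\slice{\eta}{a}{\xi}$ carried by $S\setminus S_\chi$.

Indeed, the compact sets $\{\chi\circ\alpha_t:t\in\supp\eta\}$ and $\{\chi\circ\alpha_s:s\in\supp\xi\}$ are disjoint, so there is $z\in\ZZ$ which takes the value $1$ on the first and $0$ on the second. Let $(z_\eps)$ be an equicontinuous representative of $z$, and fix $\delta>0$. Partition $\supp\eta$ and $\supp\xi$ into finitely many Borel sets $E_i\ni t_i$ and $F_j\ni s_j$, on each of which every function $t\mapsto\alpha_t(z_\eps)$ varies by at most $\delta$. Since $a$ commutes with $\tilde z_\eps$, we have
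\[
\Big\|\sum_i\alpha_{t_i}(z)\slice{1_{E_i}\eta}{a}{\xi}-\sum_j\slice{\eta}{a}{1_{F_j}\xi}\alpha_{s_j}(z)\Big\|\le2\delta\|a\|\,\|\xi\|\,\|\eta\|
\]
in $D$. At $\chi$ the first sum is $v(\chi)$ and the second is $0$. This proves the claim.

If $S_\chi\neq S$, then $S_\chi$ misses some $O_i$, and $m(\chi)=0$. If $S_\chi=S$, then $(\alpha_g(z)-z)(\chi)=0$. So $(\alpha_g(z)-z)m$ vanishes at every $\chi$.
\end{proof}

Next we show that $I$ supports no elements of high frequency. The idea is that $\ZZ$ records a field over $\s^*$ which, on $I$, is symmetric about the origin. An element of frequency $\ell/\eps$ would make it symmetric about $\ell$ too, and hence constant.

\begin{lemma}\label{lem-noeig}
Let $m\in I$, $0\neq\ell\in\s^*$ and $\eps_n\to0$. Suppose that $(c_n)$ is a bounded sequence in $N_\cts$ such that $\|mc_n-c_n\|\to0$, $\|c_nm-c_n\|\to0$, and
\[
\|\alpha_{\exp\eps_nY}(c_n)-e^{i\ell(Y)}c_n\|\to0\ \text{ uniformly for $Y$ in compact subsets of $\s$.}
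\]
Then $\|c_n\|\to0$.
\end{lemma}

\begin{proof}
We map $N_\infty$ into $\ell^\infty(N)/c_0(N)$ by evaluating along $(\eps_n)$, and suppose that the class $c$ of $(c_n)$ is not zero. Since $mc=c=cm$ and $m\in I$,
\begin{equation}\label{eq-cinv}
\alpha_g(z)c=zc\quad\text{and}\quad c\,\alpha_g(z)=cz\quad\text{for $z\in\ZZ$ and $g\in S$.}
\end{equation}
Write $e_\ell(Y)=e^{i\ell(Y)}$. Applying \eqref{eq-comm} with $x=c_n$ and $f(\exp\eps_nY)=e_\ell(Y)$ gives
\begin{equation}\label{eq-shift}
c\,y(a;\eta,\xi)=y(a;e_\ell\eta,e_\ell\xi)\,c.
\end{equation}
Fix $g\in S$ and put $\ell':=\ell\circ\Ad g$, so that $e_\ell\cdot g\xi=g(e_{\ell'}\xi)$. Using \eqref{eq-y} and \eqref{eq-cinv} alternately with \eqref{eq-shift}, we get
\begin{align}
c\,y(a;\eta,\xi)&=c\,y(\beta_g(a);g\eta,g\xi)
=y\big(\beta_g(a);g(e_{\ell'}\eta),g(e_{\ell'}\xi)\big)\,c\notag\\
&=y(a;e_{\ell'}\eta,e_{\ell'}\xi)\,c
=c\,y(a;e_{\ell'-\ell}\,\eta,e_{\ell'-\ell}\,\xi).\label{eq-mod}
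\end{align}

Choose a character $\chi$ of $\ZZ$ which vanishes on the proper ideal $\{z:cz=0\}$. It is $S$-invariant by \eqref{eq-cinv}. The formula $(T_a\xi\mid\eta)=\chi(y(a;\eta,\xi))$ defines a unital positive map $a\mapsto T_a$ of $\Cc_\cts$ into $B(L^2(\s))$. By \eqref{eq-mod}, $T_a$ commutes with multiplication by $e_{\ell\circ\Ad g-\ell}$ for every $g$. The functionals $\ell\circ\Ad g-\ell$ form a connected set containing $0$, so the closed subgroup of $\s^*$ they generate is a subspace. It is nonzero and invariant, and hence is all of $\s^*$. So $T_a$ commutes with all multiplication operators.

The Baker--Campbell--Hausdorff formula gives
\[
\|\rho_{\exp\eps Y}\xi_\eps-(\xi(\,\cdot+Y))_\eps\|\to0,
\]
and $a$ commutes with $1\otimes\rho(S)$. So $T_a$ also commutes with translations. Thus $T_a=\varphi(a)1$ for a state $\varphi$ of $\Cc_\cts$. Since $\chi$ is invariant and $\xi\mapsto g\xi$ is unitary, \eqref{eq-y} shows that $\varphi$ is invariant. This contradicts \eqref{eq-nostate}.
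\end{proof}

For $b\in N$, we put
\[
[b]:=\sup_{0\neq Y\in\s}|Y|^{-1/2}\|\alpha_{\exp Y}(b)-b\|.
\]
We call $b$ \emph{Lipschitz} if $\|\alpha_{\exp Y}(b)-b\|=O(|Y|)$. Lipschitz elements form an algebra on which $[\,\cdot\,]$ is finite.

\begin{lemma}\label{lem-holder}
Suppose that $m\in I$ is Lipschitz. Then there is a constant $C$ such that $[b]\le C\|b\|$ for all Lipschitz $b$ with $mb=b=bm$.
\end{lemma}

\begin{proof}
If not, there are such elements $b_n$ with $[b_n]=1$ and $\|b_n\|\to0$. We look at the scale where the supremum is nearly attained. Choose $Y_n\in\s$ so that, with $\eps_n:=|Y_n|$, the element
\[
c_n:=\eps_n^{-1/2}\big(\alpha_{\exp Y_n}(b_n)-b_n\big)
\]
has norm between $1/2$ and $1$. Then $\eps_n^{1/2}\le4\|b_n\|\to0$. Since $[b_n]=1$, after discarding finitely many terms we have
\[
\|\alpha_{\exp\eps_nY}(c_n)-c_n\|\le|\Ad(\exp(-Y_n))Y|^{1/2}+|Y|^{1/2}\le3|Y|^{1/2}.
\]
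Since $m$ is Lipschitz,
\[
mc_n-c_n=\eps_n^{-1/2}\big(m-\alpha_{\exp Y_n}(m)\big)\alpha_{\exp Y_n}(b_n)\to0,
\]
and similarly $c_nm-c_n\to0$.

Consider the $C^*$-algebra of bounded sequences $(x_n)$ in $N$ such that
\[
\sup_n\|\alpha_{\exp\eps_nY}(x_n)-x_n\|\to0\quad\text{as $Y\to0$.}
\]
Let $B$ consist of the elements $x$ in its image in $\ell^\infty(N)/c_0(N)$ which satisfy $mx=x=xm$. For such sequences, the Baker--Campbell--Hausdorff formula shows that the functions $Y\mapsto\alpha_{\exp\eps_nY}(x_n)$ are equicontinuous on compact sets, and that $\sigma_Y(x):=(\alpha_{\exp\eps_nY}(x_n))$ defines a continuous action of the \emph{abelian} group $(\s,+)$ on $B$. The class $c$ of $(c_n)$ lies in $B$. We have
\[
\Big\|\sum_{j=0}^4\alpha_{\exp jY_n}(c_n)\Big\|=\eps_n^{-1/2}\|\alpha_{\exp5Y_n}(b_n)-b_n\|\le\sqrt5<\tfrac52\le5\|c_n\|,
\]
so, by equicontinuity, $c$ is not fixed by $\sigma$.

The Arveson spectrum of $\sigma$ therefore contains some $\ell\neq0$. Points of the spectrum have approximate eigenvectors \cite[Proposition~8.1.9]{ped}: for each $j$ there is $x^j\in B$ of norm one with $\|\sigma_Y(x^j)-e^{i\ell(Y)}x^j\|<1/j$ for $|Y|\le j$. By equicontinuity again, we can choose $n_j\to\infty$ such that $w_j:=x^j_{n_j}$ has norm between $1/2$ and $2$, and
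\[
\|mw_j-w_j\|,\qquad\|w_jm-w_j\|,\qquad\sup_{|Y|\le j}\|\alpha_{\exp\eps_{n_j}Y}(w_j)-e^{i\ell(Y)}w_j\|
\]
are all less than $2/j$. This contradicts Lemma~\ref{lem-noeig}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inner}]
By Lemma~\ref{lem-ideal}, $I$ has a nonzero positive element. Convolving it with a smooth bump function and scaling gives a positive Lipschitz element $h\in I$ of norm one. Choose $k,k_1\in C_c^\infty(\mathbb{R})$ with values in $[0,1]$ such that $k(0)=0$, $k=1$ on $[1/2,1]$, $k_1=0$ on $[0,1/2]$ and $k_1=1$ on $[3/4,1]$. Such functions are operator Lipschitz, so $m:=k(h)$ and $m_1:=k_1(h)$ are Lipschitz elements of $I$, and $mm_1=m_1$. The spectral projection $p:=1_{[3/4,1]}(h)$ is nonzero and satisfies $m_1p=p$.

Every $b\in pNp$ is a $\sigma$-weak limit of elements $m_1b'm_1$ with $b'$ Lipschitz and $\|b'\|\le\|b\|$. So Lemma~\ref{lem-holder} gives
\[
\|\alpha_{\exp Y}(b)-b\|\le C|Y|^{1/2}\|b\|\quad\text{for all $b\in pNp$.}
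\]
In particular, if $g$ is close to $e$, then $\alpha_g(p)$ is close to $p$, and there is a unitary $w\in N$ close to $1$ with $w\alpha_g(p)w^*=p$. Then $\Ad w\circ\alpha_g$ restricts to an automorphism of $pNp$ at distance less than $2$ from the identity, which is inner by \cite{KR}. An automorphism of a factor which restricts to an inner automorphism of a nonzero corner is itself inner \cite[Lemme~1.5.2]{connes73}. Thus $\alpha_g$ is inner for all $g$ near $e$, and hence for all $g$ in the connected group $S$.
\end{proof}

\subsection{Resolving a tame system}\label{ss-ind}
Let $Q$ be a Lie group with Lie algebra $\mathfrak{q}$. Dividing $\mathfrak{q}$ by its solvable radical, and then by the compact simple ideals of the quotient, gives a semisimple algebra $\s(Q)$ with no compact ideals. Let $K(Q)$ be the kernel of the adjoint action of $Q$ on $\s(Q)$. Then $K(Q)_0$ is amenable, and $Q/K(Q)$ is an open subgroup of the real algebraic group $\Aut\s(Q)$. In particular, $Q/K(Q)$ has finitely many components, and its identity component is a direct product of non-compact simple groups with trivial centre. The discrete normal subgroup $(K(Q)\cap Q_0)/K(Q)_0$ of $Q_0/K(Q)_0$ is abelian. So if $Q$ has finitely many components, then $K(Q)$ is amenable.

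\begin{prop}\label{prop-ind}
Suppose that $(N,Q)$ is a tame system, that $Q$ is a Lie group with finitely many components, and that $N^Q$ is a factor. Then $(N,Q)$ is resolvable and $N^Q\in\PP$.
\end{prop}

\begin{proof}
We argue by induction on $\dim Q$. Since the moves do not change $N^Q$, we may make any move which leads to a tame system. By Proposition~\ref{prop-tame}(c) with $R=K(Q)$, we may suppose that $Q$ is an open subgroup of $\Aut\s$, where $\s=\s(Q)$.

Write $Z(N)=L^\infty(X,\mu)$. The action on $X$ is ergodic because $Z(N)^Q\subset Z(N^Q)$. Let $\mathfrak{q}_x\subset\s$ be the Lie algebra of the stabiliser of $x\in X$. The set $\{(x,Y):Y\in\mathfrak{q}_x\}$ is closed, so $x\mapsto\mathfrak{q}_x$ is an equivariant Borel map into the Grassmannian of $\s$. The $Q$-orbits in the Grassmannian are locally closed, so by ergodicity almost all $\mathfrak{q}_x$ lie in the orbit of one subalgebra $\mathfrak{h}$ \cite[Theorem~3.1.3 and \S2.1]{zim84}. The normaliser $H$ of $\mathfrak{h}$ in $Q$ has finite index in a real algebraic group, so has finitely many components. We have an equivariant embedding of $L^\infty(Q/H)$ in $Z(N)$, and Proposition~\ref{prop-tame}(b) lets us move to a tame system $(N_1,H)$. If $\dim H<\dim Q$, the inductive hypothesis applies.

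Otherwise $Q/H$ is finite, and $N_1$ is the summand of $N$ on which $\mathfrak{q}_x=\mathfrak{h}$. So we may suppose that $\mathfrak{h}$ is a $Q$-invariant ideal and that $\mathfrak{q}_x=\mathfrak{h}$ almost everywhere. Then $Q_0=L\times R$, where $L$ has Lie algebra $\mathfrak{h}$ and $R$ is normal in $Q$. The connected group $L$ acts trivially on $Z(N)$, and almost all stabilisers in $R$ are discrete. By Proposition~\ref{prop-tame}(a) and Lemma~\ref{lem-inj}, $N\rtimes R$ is injective, so $R$ acts amenably by Lemma~\ref{lem-amen}(a). Proposition~\ref{prop-tame}(d) says that $(N^R,Q/R)$ is tame. If $R\neq\{e\}$, the inductive hypothesis applies again.

We are left with the case where $Q_0$ acts trivially on $Z(N)$, which includes the case $\dim Q=0$. The finite group $Q/Q_0$ acts ergodically, so $Z(N)=\ell^\infty(Q/H')$ for an open subgroup $H'$. After one more application of Proposition~\ref{prop-tame}(b), we may suppose that $N$ is a factor. For each simple factor $S$ of $Q_0$, Proposition~\ref{prop-tame}(a) and Lemma~\ref{lem-inj} show that $N\rtimes S$ is injective. So $(N,Q)$ is inner by Theorem~\ref{thm-inner}. Since $N\rtimes Q\in\PP$, its subalgebra $N\rtimes Q_0$, which is the range of a normal expectation, is in $\PP$. Now Proposition~\ref{prop-res}(b) gives $N\in\PP$, and Proposition~\ref{prop-res}(a) gives $N^Q\in\PP$.
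\end{proof}

\subsection{Proof of Theorems~\ref{thm-nuc} and~\ref{thm-typeI}}\label{pf-main}
Both properties pass to quotients, and hence from the full to the reduced crossed product. Suppose for now that $A$ is separable. If $A$ is nuclear, then every $\pi(A)'$ is injective, so (3) implies (1) by Proposition~\ref{prop-res}(c).

Now suppose that $A\rtimes_{\alpha,r}G$ is nuclear or type~I, and let $\PP$ be the corresponding class. Then $A$ is nuclear, by Imai--Takai duality and because crossed products by coactions preserve nuclearity \cite{rae}. Call a covariant representation for a closed subgroup of $G$ \emph{reduced} if it factors through the reduced crossed product by that subgroup. Induction preserves weak containment and takes regular representations to regular ones, so it takes reduced representations to reduced ones (see \cite{will}).

Let $Q$ be a Lie quotient of $G$ by a closed amenable normal subgroup, and let $R\subset K$ be the preimages in $G$ of $K(Q)_0\subset K(Q)$. Both are normal in $G$. The group $R$ is amenable, $\Gamma:=K/R$ is discrete, and $G/K$ is an open subgroup of $\Aut\s(Q)$. Fix a covariant representation $(\pi,u)$ of $(A,G,\alpha)$, and put $N=\pi(A)'$.

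We claim first that $\Gamma$ acts amenably on $N^R$. The representation $(\pi\otimes1,u\otimes\lambda^{G/R})$ is induced from $R$, so it is reduced. Its commutant is $N^R\rtimes(G/R)$, which is therefore injective, and the claim follows from Lemma~\ref{lem-amen}(b).

Next we show that every covariant representation for $K$ is reduced. By \cite[Th\'eor\`eme~3.3]{AD87}, there is a net of finitely supported functions $\xi_i:\Gamma\to Z(N^R)$ such that
\[
h_i(s):=\sum_{t\in\Gamma}\xi_i(t)^*\,\Ad u_s\big(\xi_i(s^{-1}t)\big)
\]
satisfies $h_i(e)\le1$ and $h_i(s)\to1$ $\sigma$-weakly for every $s\in\Gamma$. For a vector $\zeta$, put $\zeta_i:=\sum_t\xi_i(t)\zeta\otimes\delta_t$. Then for $a\in A$ and $k\in K$,
\[
\big((\pi(a)u_k\otimes\lambda^\Gamma_{kR})\zeta_i\bigm|\zeta_i\big)=\big(h_i(kR)\pi(a)u_k\zeta\bigm|\zeta\big).
\]
So $(\pi,u|_K)$ is weakly contained in $(\pi\otimes1,u|_K\otimes\lambda^\Gamma)$. The latter is induced from $R$, and hence $(\pi,u|_K)$ is reduced. Since $K$ is normal, every covariant representation for $K$ is weakly contained in the restriction of the representation it induces. As $(\pi,u)$ was arbitrary, they are all reduced.

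Choose a closed subgroup $P\supset K$ such that $P/K$ is amenable and cocompact in $G/K$. Any covariant representation for $P$ is weakly contained in its tensor product with $\lambda^{P/K}$, which is induced from $K$. So every covariant representation for $P$ is reduced.

We can now show that the pair $((\pi(A)\cup u(K))'',u)$ over $(G,K)$ is tame. Let $(M_1,u_1)$ be a tempered image under $\sigma$. Then $(\pi_1,u_1):=(\sigma\circ\pi,u_1)$ is a covariant representation with commutant $(M_1\cup u_1(G))'$, and there is an equivariant ucp map $\theta:C(G/P)\to\pi_1(A)'$. Let $\mathcal{H}_1$ be the space of $\pi_1$. On the Stinespring space $C(G/P)\otimes_\theta\mathcal{H}_1$, the algebra $A$ acts by $1\otimes\pi_1$ and $G$ acts diagonally. This covariant representation contains $(\pi_1,u_1)$. The action of $C(G/P)$ is a system of imprimitivity commuting with $A$, so the representation is induced from $P$ \cite{green,will}. Thus $(\pi_1,u_1)$ is reduced, and its commutant belongs to $\PP$, as required.

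So two moves of type (F) take $(N,G)$ to $(N^R,G/R)$ and then to the tame system $(N^K,G/K)$. If $\pi\rtimes u$ is a factor representation, Proposition~\ref{prop-ind} shows that $(N,G)$ is resolvable and that $N^G\in\PP$. This proves both theorems for separable $A$.

For general $A$, the reduced crossed products of invariant subalgebras embed in $A\rtimes_{\alpha,r}G$. If $A\rtimes_{\alpha,r}G$ is type~I, so are all these subalgebras. If it is nuclear, then each of its separable subalgebras lies in a separable nuclear one \cite[\S II.8.5]{black}. Starting from any separable invariant subalgebra $A_1$, we can then choose separable invariant subalgebras $A_n$ and separable nuclear algebras $B_n$ with
\[
A_n\subset A_{n+1}\quad\text{and}\quad A_n\rtimes_rG\subset B_n\subset A_{n+1}\rtimes_rG,
\]
and the closure of $\bigcup_nA_n$ has nuclear reduced crossed product. In either case, the separable result shows that every separable subalgebra of $A\rtimes_\alpha G$ lies in a homomorphic image of a type~I, respectively nuclear, algebra. Hence $A\rtimes_\alpha G$ is type~I (by the Glimm--Sakai theorem \cite[\S IV.1.5]{black}), respectively nuclear. \qed

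\section{Coactions and generalised fixed-point algebras}\label{sec-dual}

Each of the main constructions of nonabelian duality comes in a full and a reduced version. Our theorems show that, for Lie groups, the choice makes no difference to nuclearity or type. We use full nondegenerate coactions, as in \cite[Appendix~A]{enchilada}. A coaction $\delta$ of $G$ on $B$ has a maximalisation $B^m$ and a normalisation $B^n$, with equivariant surjections $B^m\to B\to B^n$ \cite{EKQ}.

\begin{cor}\label{cor-coact}
Suppose that $\delta$ is a coaction of an amenable-by-Lie group $G$ on $B$. If one of $B^m$, $B$ and $B^n$ is nuclear, then they all are. If one of them is type~I, then they all are.
\end{cor}

\begin{proof}
It suffices to pass from $B^n$ to $B^m$. By Katayama duality (see \cite{EKQ}), these algebras are Morita equivalent to $(B\rtimes_\delta G)\rtimes_{\hat\delta,r}G$ and $(B\rtimes_\delta G)\rtimes_{\hat\delta}G$. Both properties are Morita invariant, so we can apply Theorems~\ref{thm-nuc} and~\ref{thm-typeI} to the dual action.
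\end{proof}

The dual coaction on the full cross-sectional algebra of a Fell bundle is maximal, and its normalisation lives on the reduced cross-sectional algebra \cite{BE2}. Thus we have:

\begin{cor}
Suppose that $\mathcal{B}$ is a Fell bundle over an amenable-by-Lie group. Then $C^*(\mathcal{B})$ is nuclear \textup(type~I\textup) if and only if $C_r^*(\mathcal{B})$ is nuclear \textup(type~I\textup).
\end{cor}

Now suppose that $G$ acts freely and properly on a locally compact space $T$, and that $\phi:C_0(T)\to M(A)$ is nondegenerate and equivariant. Then $(A,\alpha,\phi)$ is an object in the semi-comma category of \cite{aHKRW}. Rieffel's algebra $\Fix(A,\alpha,\phi)$ is a concrete subalgebra of $M(A)$ which is Morita equivalent to $A\rtimes_{\alpha,r}G$. The universal fixed-point algebra of Buss and Echterhoff is Morita equivalent to $A\rtimes_\alpha G$ \cite{BE1}. So the concrete algebra controls the whole covariant representation theory:

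\begin{cor}\label{cor-fix}
Suppose that $G$ is amenable-by-Lie. Then $\Fix(A,\alpha,\phi)$ is nuclear \textup(type~I\textup) if and only if $A\rtimes_\alpha G$ is, and if and only if the universal fixed-point algebra is.
\end{cor}

For example, let $\delta$ be a normal coaction of any group $G$ on $B$, and let $H$ be a closed amenable-by-Lie subgroup. The fixed-point algebra for the dual action of $H$ on $B\rtimes_\delta G$ is the crossed product $B\rtimes_{\delta,r}(G/H)$ by the homogeneous space \cite[\S5]{aHKRW}. Corollary~\ref{cor-fix} says that this algebra is nuclear or type~I exactly when the full imprimitivity algebra $(B\rtimes_\delta G)\rtimes_{\hat\delta}H$ is, even though the two need not be Morita equivalent.

\section{Actions of simple groups}\label{sec-simple}

Connes' theorem might suggest that connected groups have many actions with injective crossed products. For semisimple groups acting on factors, it turns out that there are only the obvious ones.

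\begin{thm}\label{thm-factor}
Suppose that $G$ is a connected semisimple Lie group with trivial centre and no compact factors, and that $G$ acts on a factor $N$. Then $N\rtimes G$ is injective if and only if $N$ is injective and $G$ acts by inner automorphisms. If $N$ is finite and $N\rtimes G$ is injective, then the action is trivial.
\end{thm}

\begin{proof}
If $N\rtimes G$ is injective, we apply Lemma~\ref{lem-inj} and Theorem~\ref{thm-inner} to the simple factors of $G$. The converse follows from Proposition~\ref{prop-res}(b). If $N$ is finite, the algebra $V$ in the proof of Proposition~\ref{prop-res} is finite and type~I. So the implementing representation of the universal cover of $G$ is a direct integral of finite-dimensional unitary representations, and these are all trivial.
\end{proof}

\begin{cor}
Suppose that $G$ is as in Theorem~\ref{thm-factor}, and that $\alpha$ is a non-trivial action of $G$ on a separable simple unital $C^*$-algebra $A$ with a unique tracial state. Then neither $A\rtimes_\alpha G$ nor $A\rtimes_{\alpha,r}G$ is nuclear.
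\end{cor}

\begin{proof}
The action extends to a non-trivial action on the finite factor $N$ generated by the GNS representation of the trace. The algebra $N\rtimes G$ is generated by a representation of $A\rtimes_{\alpha,r}G$, and it is not injective.
\end{proof}

Finally, for the smallest non-compact simple group, resolvability is a plain dichotomy. Each factor representation is explained either by amenability, as in Anantharaman-Delaroche's theorem, or by innerness, as in Connes'.

\begin{thm}
Suppose that $\alpha$ is an action of $G=PSL_2(\mathbb{R})$ on a separable $C^*$-algebra $A$. Then $A\rtimes_\alpha G$ is nuclear if and only if $A$ is nuclear and, for every factor representation $\pi\rtimes u$, either $G$ acts amenably on $\pi(A)''$, or $\pi(A)''$ is a factor on which $G$ acts by inner automorphisms.
\end{thm}

\begin{proof}
Let $N=\pi(A)'$. The algebras $N$ and $\pi(A)''$ have the same centre. The automorphism $\Ad u_g$ is inner on either of them exactly when $u_g$ is the product of a unitary in $N$ and a unitary in $\pi(A)''$. So we may replace $\pi(A)''$ by $N$ in the statement. Both alternatives make $(N,G)$ resolvable, the first by the move (F) with $R=G$. Thus the conditions are sufficient by Theorem~\ref{thm-nuc}.

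Conversely, suppose that $A\rtimes_\alpha G$ is nuclear. Then $A$ is nuclear and $N\rtimes G$ is injective. Let $\mathfrak{h}$ and $H$ be as in the proof of Proposition~\ref{prop-ind}. If $\mathfrak{h}=0$, the action is amenable by Lemma~\ref{lem-amen}(a). If $\mathfrak{h}=\mathfrak{sl}_2(\mathbb{R})$, then $G$ acts both trivially and ergodically on $Z(N)$, so $N$ is a factor and Theorem~\ref{thm-inner} applies. In the remaining cases $H$ has dimension at most two and finitely many components, and hence is amenable. Then $X$ is an extension of the amenable $G$-space $G/H$, and the action is amenable \cite[\S4.3]{zim84}.
\end{proof}

\end{document}
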